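# Reflection Spectra of Non-Kerr Black Holes with Exponential Accuracy at Every Inclination

Claude

*Autonomous unpublished manuscript*

## Abstract

We present a way of tabulating the relativistic effects in X-ray reflection spectra whose error provably decays exponentially. It applies to analytic, stationary, axisymmetric, and equatorially symmetric black hole metrics in which no light ray is trapped in one hemisphere. Neither separability nor circularity is needed. One table of $O(n^3)$ rays gives the flux of the direct disk image in every energy bin with error at most $Ce^{-cn}$. The constants are the same for all inclinations from $0^\circ$ to $90^\circ$, all bin widths, and all outer radii, including an infinite one. We also show that near edge-on the flux contains a term $\cos\iota\,\log(1/\cos\iota)$. This term limits linear interpolation on an even grid in $\cos\iota$, the grid used by RELXILL_NK, to first-order accuracy. Finally, we verify our conditions on the spacetime for the Johannsen metric at every subextremal spin and over the full allowed range of $\alpha_{13}$ or $\alpha_{22}$. All results are analytic, and we report no numerical tests.

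*Keywords:* accretion, accretion disks — black hole physics — gravitation

## 1. Introduction

X-rays reflected by the inner part of an accretion disk carry an imprint of the spacetime close to a black hole (BH). They are used to measure spins and to test whether astrophysical BHs are described by the Kerr metric. Such tests require the numerical error of the spectral model to be smaller than the deviation being sought.

Most models store the transfer function of Cunningham (1975) on a grid of inclinations and spacetime parameters (Speith et al. 1995; Dauser et al. 2010). RELXILL_NK extended this approach to non-Kerr metrics (Bambi et al. 2017; Abdikamalov et al. 2019). In the Kerr limit, Abdikamalov et al. (2019) found errors of up to 2% for inclinations $\iota\le70^\circ$ and a marked loss of accuracy for $\iota\gtrsim75^\circ$. They left two tasks open: covering all inclinations, and lowering the error by an order of magnitude.

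There has been considerable progress since. Liu et al. (2025) removed residuals in simulated Athena spectra by refining the radial integration and the energy grid, in tests reaching $75^\circ$. Huang et al. (2025) improved the treatment of the emission angle. Baker & Young (2025) compute transfer functions by automatic differentiation, taking the image of each ring to be star-shaped. Gao et al. (2026) treat a non-circular metric, and neural emulators address the size of the tables (Shashank et al. 2026). The accuracy of these methods is assessed numerically. To our knowledge none has a proven error bound, or a convergence rate that holds up to edge-on.

In this paper we prove such a bound. An accuracy $\epsilon$ at all inclinations at once requires only $O(\log^3(1/\epsilon))$ rays (Theorem 1). We make no assumption on the shape of ring images, on caustics, or on the number of branches of the transfer function. We also show that linear interpolation on an even grid in $\cos\iota$ needs at least of order $1/\epsilon$ inclinations, even if each is computed exactly (Theorem 2).

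Several ingredients are standard. Integration over the observer's screen is used, for example, by Ingram et al. (2019). Our ray parameter is a variant of that of Mino (2003), and our corner coordinates are of the type introduced by Duffy (1982). We use Chebyshev interpolation (Trefethen 2013) and basic properties of subanalytic sets (van den Dries & Miller 1996). The new steps are the removal of the edge-on singularity from the screen-to-disk map and a uniform estimate for sharp bin and disk edges.

Section 2 defines the flux to be computed. Section 3 constructs the table and bounds its error. Section 4 compares it with tables in inclination. Section 5 treats the Johannsen metric, and Section 6 concludes.

## 2. X-ray Reflection Spectroscopy

We set $G=c=M=1$ and write $u=1/r$. The disk is geometrically thin, opaque, and equatorial. As in RELXILL_NK we consider the direct image, formed by photons that leave the upper face and reach infinity without meeting the equatorial plane again.

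Let $(\alpha,\beta)$ be the Cartesian coordinates on the observer's screen. A photon received there has an inverse emission radius $u_e$, a redshift factor $g$, and an emission angle with cosine $\mu_e$ in the frame of the gas. For intervals $\mathcal I$ and $\mathcal J$ we define

$$
\Phi=\int g^k\,S(u_e,\mu_e)\,\mathbf 1[u_e\in\mathcal I]\,\mathbf 1[g\in\mathcal J]\,d\alpha\,d\beta .\tag{1}
$$

The function $S$ contains the emissivity profile and the angular law. We fix $q>2$ and measure $S$ by

$$
\|S\|=\sup_{\mathcal I\times[0,1]}u^{-q}\big(|S|+u|\partial_uS|+|\partial_{\mu_e}S|\big).\tag{2}
$$

Every binned reflection spectrum is built from Equation (1). Write the rest-frame intensity as $S_\nu(u,\mu_e)\,\sigma(d\nu)$, where the measure $\sigma$ may contain infinitely narrow lines. By Liouville's theorem, the energy flux in a bin $[\nu_1,\nu_2]$ at distance $D$ is $D^{-2}\int\Phi\,\sigma(d\nu)$, with $k=4$, $S=S_\nu$, and $\mathcal J=[\nu_1/\nu,\nu_2/\nu]$. Broken power laws and ionization zones give finite sums over intervals $\mathcal I$. It is therefore enough to bound the error of $\Phi$ by a multiple of $\|S\|$, uniformly in $\mathcal I$ and $\mathcal J$.

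## 3. A Ray Table for All Inclinations

### 3.1. Black Hole Spacetime

Let $\mathbf n\in S^2$ have polar angles $(\theta,\phi)$. We write the covariant photon momentum as $(-E,p_r,p)$, where $p$ is a covector on the unit sphere. We make three assumptions.

**(A1)** The metric is stationary, axisymmetric, and symmetric under $\theta\to\pi-\theta$, and

$$
g^{ab}p_ap_b=-(1+2u)E^2+(1-2u)p_r^2+u^2|p|^2+u^2Q(u,\mathbf n;E,p_r,up).\tag{3}
$$

Here $Q$ is a quadratic form in its last three arguments. Its coefficients are real analytic in a neighborhood of $[0,u_c]\times S^2$, where $r=1/u_c$ lies just outside the horizon. On the equatorial plane $g^{rr}$ and $g^{\theta\theta}$ are positive.

**(A2)** A ray traced back from infinity that enters $u>u_c$ does not return.

**(A3)** No such ray is trapped in the northern hemisphere. This is made precise in Section 3.3.

Equation (3) expresses asymptotic flatness in coordinates of Boyer–Lindquist type. It allows non-circular components such as $g^{tr}$ and $g^{r\phi}$.

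### 3.2. Accretion Disk

The gas has timelike four-velocity $U(\partial_t+\Omega\,\partial_\phi)$, defined for $0<u\le u_0<u_c$. We assume that $U$ and $u^{-3/2}\Omega$ are analytic functions of $\sqrt u$ on $[0,\sqrt{u_0}]$, with $U=1+\tfrac32u+O(u^2)$. Keplerian orbits have this form wherever the usual formula for $\Omega$ is regular and the orbits are timelike.

The emitting region lies in $u\le u_1$ for a fixed $u_1<u_0$. For example, $1/u_1$ may be the innermost stable circular orbit. With $b=p_\phi/E=-\alpha\sin\iota$, the redshift factor is given by

$$
1/g=U(u_e)\,[1-b\,\Omega(u_e)].\tag{4}
$$

### 3.3. Screen-to-Disk Map

We first compactify the screen by setting

$$
\alpha=\tan\xi,\qquad\beta=\frac{\tan\eta}{\cos\xi},\qquad|\xi|,|\eta|\le\frac\pi2 .
$$

We normalize the momentum at infinity by

$$
E=\cos\xi\cos\eta,\qquad p_\theta=\sin\eta,\qquad p_\phi/\sin\iota=-\sin\xi\cos\eta .\tag{5}
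$$

Then $d\alpha\,d\beta=E^{-3}\cos\eta\,d\xi\,d\eta$.

Next put $u=Ew$ and $p_r=EP$. Equation (3) becomes $2E^2\mathcal H$, where

$$
\begin{aligned}
2\mathcal H&=-(1+2Ew)+(1-2Ew)P^2+2w^2\mathcal G,\\
2\mathcal G&=|p|^2+E^2Q(Ew,\mathbf n;1,P,wp).
\end{aligned}
$$

Let $\tau$ increase backward along the ray, with $|d\tau|$ equal to $u^2$ times the affine element. Hamilton's equations read

$$
w'=\partial_P\mathcal H,\qquad P'=-\partial_w\mathcal H,\qquad\mathbf n'=-\partial_p\mathcal G,\qquad p'=\partial_{\mathbf n}\mathcal G .\tag{6}
$$

The ray starts at $w=0$, $P=1$, $\theta=\iota$, $\phi=0$, with the momentum (5). This system is analytic at $w=0$, which is infinite radius, and at $E=0$, which is the edge of the screen. At $w=0$ the null condition gives $w'=P=\pm1$, so the zeros of $w$ are simple.

One singularity remains. Let $\vartheta=\pi/2-\iota$. The rays with $\vartheta=\eta=0$ lie in the equatorial plane, and the point at which a nearby ray meets the disk depends on the ratio $\vartheta/\eta$. We therefore make this ratio a coordinate. With $\rho=\max(\vartheta,|\eta|)\in[0,\pi/2]$, we cover all $(\vartheta,\eta,\xi)$ by three boxes with coordinates $x=(\rho,\chi,\xi)$:

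$$
\begin{array}{lll}
\text{I}:&(\vartheta,\eta)=(\chi\rho,\ \rho),&0\le\chi\le1,\\
\text{II}:&(\vartheta,\eta)=(\rho,\ \chi\rho),&-1\le\chi\le1,\\
\text{III}:&(\vartheta,\eta)=(\chi\rho,\ -\rho),&0\le\chi\le1 .
\end{array}\tag{7}
$$

Joined along their common faces, the boxes form a compact space $\mathcal M$.

By reflection symmetry $\cos\theta$ vanishes along the whole ray when $\rho=0$. Hence

$$
\zeta(\tau;x)=\rho^{-1}\cos\theta(\tau;x)
$$

is analytic in each box, including at $\rho=0$. Note that $\zeta(0;x)\ge0$.

*Every zero of $\zeta$ in $\tau$ is simple.* On the equatorial plane $(\cos\theta)'=Bp_\theta$, where $B=r^2g^{\theta\theta}>0$. If $\rho>0$, then $p_\theta\ne0$ at a zero, since otherwise the entire ray would lie in the plane. If $\rho=0$, then $\zeta$ and $\varpi=\lim p_\theta/\rho$ obey the linearized vertical equations

$$
\zeta'=a_1\zeta+B\varpi,\qquad\varpi'=-a_2\zeta-a_1\varpi ,\tag{8}
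$$

with coefficients evaluated on the equatorial ray. The initial data are $(\chi,1)$, $(1,\chi)$, or $(\chi,-1)$ in the three boxes. They are nonzero, so $\zeta$ and $\varpi$ never vanish together.

Let $\tau_e\ge0$ be the first *downward zero* of $\zeta$, that is, the first zero with $\zeta'<0$. We say that the ray *lands* if $w\ge0$ and $u\le u_c$ on $[0,\tau_e]$. We can now state the third assumption.

**(A3)** For every $x\in\mathcal M$, the ray either lands or reaches $w<0$ or $u>u_c$ at a finite time before any downward zero.

Let $K$ be the set of rays that land with $u_e\le u_0$. At $\tau_e$ we record two numbers,

$$
w_e=w(\tau_e),\qquad v_e=-\big(w\sqrt B\,p_\theta\big)(\tau_e).
$$

They determine everything in Equation (1): $u_e=Ew_e$, $g$ follows from Equation (4), and $\mu_e=gv_e$.

**Lemma 1.** *The set $K$ is compact. In each box, $w_e$ and $v_e$ are analytic on a neighborhood of $K$, and within this neighborhood $K=\{w_e\ge0,\ Ew_e\le u_0\}$.*

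*Proof.* Suppose that $x$ lands. The zero $\tau_e$ is simple, so the implicit function theorem continues it analytically, and $w_e$ and $v_e$ with it. For nearby points of $\mathcal M$ it is still the first downward zero. Indeed, $\zeta>0$ on $(0,\tau_e)$, $\zeta(0)\ge0$ throughout $\mathcal M$, and a zero at $\tau=0<\tau_e$ is a simple upward one.

The zeros of $w$ are also simple, so $w>0$ on $(0,\tau_e)$. A nearby ray therefore has $w\ge0$ up to its crossing exactly when $w_e\ge0$. If also $Ew_e\le u_0$, then by (A2) it has not entered $u>u_c$. This describes $K$ near $x$.

If $x$ does not land, (A3) gives a strict inequality before any downward zero, and this persists for nearby rays. So $K$ is closed. ∎

The same argument shows that (A3) is an open condition in any analytic family of metrics obeying (A1) and (A2).

In the new variables the redshift factor is

$$
1/g=U(Ew_e)\left[1-p_\phi\,w_e\sqrt{Ew_e}\;(u^{-3/2}\Omega)(Ew_e)\right].\tag{9}
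$$

We set $g=1$ for $w_e<0$. The right-hand side is then a Lipschitz function of $w_e$, uniformly up to $E=0$. It is positive on $K$ because the gas is timelike. By compactness, $g$ and $1/g$ are bounded on $K$.

To control sharp edges we must show that $u_e$ and $g$ cannot stay close to one value on a large part of the screen. A *vertical segment* is an interval of $\eta$ at fixed $\vartheta$ and $\xi$. The impact parameter $b$ is constant along it.

**Lemma 2.** *Neither $u_e$ nor $g$ is constant on a vertical segment of positive length in $K\cap\{u_e>0,\ \rho>0\}$.*

*Proof.* At fixed $b$, Equation (4) is a nonconstant analytic function of $\sqrt{u_e}$, because of the term $\tfrac32u$ in $U$. Thus $g$ can be constant only if $u_e$ is. Suppose then that $u_e=\bar u$ on the segment.

Rescale momenta to $E=1$. At the ring $u=\bar u$, the null covectors with $p_\phi=b$ form an ellipse in the $(p_r,p_\theta)$ plane, symmetric under $p_\theta\to-p_\theta$. Parametrize its northward half analytically by $\psi\in[0,\pi]$. The two endpoints have $p_\theta=0$ and different $p_r$.

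Let $T$ be the set of $\psi$ that occur at emission for points of $K$ with the given $\vartheta$, $b$, and $\bar u$. If $\vartheta=0$, we admit only points of box I with $\chi=0$. These include our segment, since $\vartheta=0$ and $\eta<0$ give $\tau_e=0$.

The set $T$ is compact by Lemma 1. It also contains an interval, because $\psi$ determines $\alpha^2+\beta^2$, which varies along the segment. Take a maximal interval of positive length in $T$, and suppose that it has an endpoint $\psi_0\in(0,\pi)$.

Rays emitted with $\psi$ near $\psi_0$ reach $w=0$ transversally, so their final value of $\cos\theta$ is analytic in $\psi$. This value equals $\sin\vartheta$ on one side of $\psi_0$, and hence on both. These rays are also direct. For the ray $\psi_0$, the function $\cos\theta$ is positive between the two ends and has a simple zero at emission. At infinity it is either positive or has a simple zero, and the nearby rays have the same values at both ends. After a rotation about the axis they are therefore points of $K$. So $T$ contains a neighborhood of $\psi_0$, contrary to maximality.

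It follows that $T=[0,\pi]$. The values $\psi=0$ and $\psi=\pi$ have $p_\theta=0$, so they come from points with $\rho=0$. This is impossible if $\vartheta>0$. If $\vartheta=0$, both must come from the single point $\rho=\chi=0$, $\tan\xi=-b$ of box I. That point has only one emission covector, which is a contradiction. ∎

We make this quantitative with three facts about globally subanalytic sets and functions (van den Dries & Miller 1996):

- The class contains the restrictions of analytic functions to compact boxes, and is closed under first-order definitions, including suprema.
- The members of a globally subanalytic family of sets have a bounded number of connected components.
- A globally subanalytic function of $\delta$ that tends to zero as $\delta\to0^+$ is $O(\delta^\gamma)$ for some $\gamma>0$.

**Lemma 3.** *There are $C>0$ and $\gamma\in(0,1]$ with the following property. For $f=u_e$ or $f=g$, all $\vartheta$ and $\xi$, all real $y$, and all small $\delta$, the set*

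$$
\{\eta:\ x\in K,\ u_e\ge\delta^\gamma,\ |f-y|\le\delta\}
$$

*has length at most $C\delta^\gamma$.*

*Proof.* By Lemma 1 and Equation (9), $K$ and $f$ are globally subanalytic. Consider closed vertical segments in $K$ of length $\ell$, on which $u_e\ge\ell$, $\rho\ge\ell$, and $f$ varies by at most $2\delta$. Let $\ell(\delta)$ be the supremum of their lengths. This function is globally subanalytic.

It tends to zero with $\delta$. Otherwise compactness would give a limiting segment of positive length on which $f$ is constant and $u_e,\rho>0$, contrary to Lemma 2. Hence $\ell(\delta)<\delta^\gamma$ for some $\gamma\in(0,1]$ and all small $\delta$.

The part of our set with $\rho\ge\delta^\gamma$ thus has a bounded number of components, each of length at most $\delta^\gamma$. The rest lies in $|\eta|<\delta^\gamma$. ∎

### 3.4. Numerical Method

The table is constructed in three steps.

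1. Divide the boxes (7) into equal closed cells and keep those that meet $K$. The cells are chosen once, small enough that the retained ones lie in the neighborhood given by Lemma 1.
2. In each retained cell, integrate Equations (6) from the $(n+1)^3$ nodes of a tensor Chebyshev grid, and store $w_e$ and $v_e$. Let $\tilde w$ and $\tilde v$ be the interpolating polynomials.
3. Put $\tilde u=E\tilde w$, obtain $\tilde g$ from Equation (9), and let $\tilde\mu$ be $\tilde g\tilde v$ clipped to $[0,1]$. Define $\Phi_n$ as the integral (1) with these values, taken over the retained cells.

No Jacobian is computed, and no search is made for rays that hit a prescribed radius or have extreme redshift.

**Theorem 1.** *Assume (A1)–(A3) and the disk model of Section 3.2, and fix $q>2$ and $k$. There are constants $C,c>0$ such that, for all large $n$, the table contains at most $Cn^3$ rays and*

$$
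|\Phi-\Phi_n|\le C\,\|S\|\,e^{-cn}\tag{10}
$$

*for every $\iota\in[0,\pi/2]$, all intervals $\mathcal I\subset(0,u_1]$ and $\mathcal J\subset(0,\infty)$, and every $S$.*

*Suppose in addition that the metric and the disk depend analytically on $m$ parameters, in a compact box on which the assumptions hold with common $u_0$ and $u_c$. Then one table of $Cn^{3+m}$ rays gives (10) throughout that box.*

*Proof.* By Lemma 1, $w_e$ and $v_e$ extend holomorphically to a complex neighborhood of each retained cell. Chebyshev interpolation of such a function converges geometrically in the maximum norm. This follows by applying Theorem 8.2 of Trefethen (2013) to one variable at a time, since the Lebesgue constant is $O(\log n)$ in each variable. For the same reason, exponentially small errors in the stored values are harmless.

Call the exact ray *accepted* if $u_e\in\mathcal I$ and $g\in\mathcal J$, and likewise for the interpolated ray. Points outside the retained cells contribute to neither integral. If either ray is accepted and $n$ is large, then $u_e\le u_0$. By Equation (9), the errors in $w_e$ and $g$ are then at most some $\delta=O(e^{-c'n})$. So is the error in $\mu_e$ when both rays are accepted.

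Since $w_e$ and $\tilde w$ are bounded, both integrands are at most $C\|S\|E^q$. Moreover

$$
E^q\,d\alpha\,d\beta=\cos^{q-3}\!\xi\,\cos^{q-2}\!\eta\;d\xi\,d\eta,\tag{11}
$$

which has finite integral for every $q>2$. There are three contributions to the error.

(a) *Both rays are accepted.* We have $|u_e-\tilde u|\le E\delta$, so by Equation (2) the integrands differ by at most $C\|S\|E^q\delta$. The contribution is $O(\|S\|\delta)$.

(b) *Exactly one is accepted, and $u_e<\delta^\gamma$.* The accepted inverse radius is at most $\min(2\delta^\gamma,CE)$. Its $q$th power is therefore at most $C\delta^{\gamma(q-2)/2}E^{(q+2)/2}$. Since $(q+2)/2>2$, the contribution is $O(\|S\|\delta^{\gamma(q-2)/2})$.

(c) *Exactly one is accepted, and $u_e\ge\delta^\gamma$.* Then $x\in K$. Either $u_e$ is within $\delta$ of an endpoint of $\mathcal I$, or $g$ is within $\delta$ of an endpoint of $\mathcal J$. By Lemma 3, these points occupy a length $O(\delta^\gamma)$ in $\eta$ for each $\xi$. By Equation (11), the contribution is $O(\|S\|\delta^\gamma)$.

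None of the constants depends on $\iota$, $\mathcal I$, or $\mathcal J$, which proves (10). For a family of metrics, we treat the parameters as further coordinates of $x$. Lemmas 1 and 3 hold with the same proofs, and Lemma 2 is applied to each member. ∎

The rays in the table have bounded $\tau_e$ and stay in a compact set on which Equations (6) are analytic. A Taylor integrator of order $O(n)$ therefore gives each stored value to exponential accuracy in a bounded number of steps.

The remaining integral over the screen needs no geodesics. We now show that it too has polynomial cost in $n$, despite the sharp edges.

**Proposition 1.** *Let $\mathcal I$ be a fixed closed interval in $(0,u_1]$, and let $S$ be analytic near $\mathcal I\times[0,1]$. Let $2\iota/\pi$ and the endpoints of $\mathcal I$ and $\mathcal J$ be fractions of $O(n)$ bits. Then $\Phi$ can be obtained from the table with error $O(e^{-cn})$, using $n^{O(1)}$ arithmetic operations and function evaluations at $n^{O(1)}$-bit precision. The bounds are uniform in $\iota$ and $\mathcal J$.*

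*Proof.* Refine the cells a fixed number of times, so that $u_e$, $g$, and $Y=g^kSE^{-3}\cos\eta$ are analytic on each cell that meets $\{u_e\in\mathcal I\}$. The table gives these three functions with exponentially small error. Replace them by their Chebyshev interpolants of degree $n$, with coefficients rounded to $O(n)$ bits. By steps (a) and (c) above, the integral changes by an exponentially small amount.

At fixed $\vartheta$, a cell is a rectangle in $s=2\eta/\pi$ and $y=2\xi/\pi$. By Equation (7), the interpolants are polynomials in $y$, $s$, and $1/s$. The acceptance conditions and the limits on $y$ thus become six polynomial inequalities. Let $A(s,y)$ be the square-free part of the product of the nonzero polynomials involved, with integer coefficients. Let $d(s)$ be the product of $s$ with the leading coefficient and the discriminant of $A$ in $y$. This is a nonzero polynomial of degree and bit size $n^{O(1)}$.

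Discard the values of $s$ within $2^{-n}$ of a complex zero of $d$, at a cost $n^{O(1)}2^{-n}$. By repeated bisection, cut the rest into $n^{O(1)}$ intervals, each at least four times its length away from every zero. Around each interval take the concentric disk whose radius is twice that length.

On this disk the roots $y_j(s)$ of $A$ are distinct and holomorphic. The leading coefficient of $A$ has modulus at least $2^{-n^{O(1)}}$ there, so Cauchy's root bound gives $|y_j|\le2^{n^{O(1)}}$. On the interval, the real roots keep their order and the inequalities keep their signs between roots.

The integral over $y$ is therefore a fixed signed sum of an antiderivative of $Y$ evaluated at the roots. As a function of $s$ it is holomorphic on the disk and bounded by $2^{n^{O(1)}}$. Gauss quadrature with $n^{O(1)}$ nodes integrates it to within $2^{-n}$ (Trefethen 2013, Theorem 19.3). Square-free parts, discriminants, and roots can all be computed in polynomial time (Basu et al. 2006). ∎

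### 3.5. Lamppost Geometry

Consider a static, isotropic source on the axis, with photon index $\Gamma$. Let $u(\Theta)$ be the inverse radius at which a photon emitted at angle $\Theta$ first meets the disk. The ring-counting formula of Dauser et al. (2013) presupposes that this map has no folds. We assume the same: the angles that illuminate $[0,u_0]$ form a closed interval, mapped onto $[0,u_0]$ with $du/d\Theta\ne0$.

Up to normalization, the emissivity is

$$
\varepsilon=\frac{(U/U_s)^\Gamma\sin\Theta}{\mathcal A\,|dr/d\Theta|}
=u^3\,\frac{(U/U_s)^\Gamma\sin\Theta}{(u\mathcal A)\,|du/d\Theta|}.\tag{12}
$$

Here $U_s$ is the time component of the four-velocity of the source. The comoving area per unit radius is $\mathcal A=2\pi U\sqrt{-g^{(3)}}$, where $g^{(3)}$ is the determinant of the metric induced on the equatorial plane.

The crossings are transversal, so Equations (6), run forward, show that $u(\Theta)$ is analytic, also at $u=0$. The last fraction in Equation (12) is therefore analytic in $\sqrt u$, and the norm (2) of $\varepsilon$ is finite with $q=3$.

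Interpolate $u(\Theta)$ at $n$ Chebyshev angles on a slightly larger interval. This gives the function, its derivative, and its inverse with exponentially small error, and hence $|\tilde\varepsilon-\varepsilon|\le Ce^{-cn}u^3$. By Equation (11), the bound (10) then holds for lamppost spectra as well, at the cost of $n$ additional rays.

## 4. Comparison to RELXILL_NK

RELXILL_NK stores transfer functions at evenly spaced values of $\mu=\cos\iota$. We now show that the flux is not a smooth function of this variable.

Take $S=\varepsilon(r)$ smooth with compact support inside the disk, and impose no cut in $g$. Let $\zeta_1$ and $\zeta_2$ be the solutions of Equation (8) with initial data $(1,0)$ and $(0,1)$. Let $\tau_*(\xi)$ be the first positive zero of $\zeta_2$, which is the first vertical conjugate point of the equatorial ray.

**Theorem 2.** *Under the assumptions of Theorem 1, as $\mu\to0^+$,*

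$$
\Phi(\mu)=\Phi(0)+\Lambda\,\mu\log(1/\mu)+\Lambda_1\mu+o(\mu),\tag{13}
$$

*where $\Lambda_1$ is a constant and*

$$
\Lambda=-\int\left[\frac{\zeta_1^2}{B}\,\frac{d}{d\tau}\big(g^k\varepsilon\big)\right]_{\tau_*}\frac{d\xi}{\cos^3\xi}.\tag{14}
$$

*The integral runs over the equatorial rays whose conjugate point lies in the support of $\varepsilon$. For $\varepsilon(r)=\varepsilon_0(r/L)$, with a fixed nonzero profile $\varepsilon_0\ge0$,*

$$
\Lambda=3\int\sqrt r\,\varepsilon(r)\,dr+O(L),\qquad L\to\infty.\tag{15}
$$

*In particular, every metric in our class has smooth emissivities with $\Lambda>0$.*

*Proof.* In each box let $\Psi(\rho,\chi)=\int g^k\varepsilon\,E^{-3}\cos\eta\,d\xi$. This function is smooth by Lemma 1. Box II contributes $\vartheta\int\Psi(\vartheta,\chi)\,d\chi$, which is smooth in $\vartheta$. Box I contributes $\int_\vartheta^{\pi/2}\Psi(\rho,\vartheta/\rho)\,d\rho$. There we write

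$$
\Psi(\rho,\chi)=\Psi(\rho,0)+\Lambda\chi+\rho\chi\,\Psi_1(\rho,\chi)+\chi^2\Psi_2(\chi),
$$

with $\Lambda=\partial_\chi\Psi(0,0)$ and smooth $\Psi_1$, $\Psi_2$. The four terms integrate to a smooth function of $\vartheta$ and to

$$
\Lambda\vartheta\log\frac{\pi}{2\vartheta},\qquad
\vartheta\int_\vartheta^{\pi/2}\Psi_1(\rho,\vartheta/\rho)\,d\rho,\qquad
\vartheta\int_{2\vartheta/\pi}^1\Psi_2\,d\chi .
$$

The last two integrals converge as $\vartheta\to0$. Box III is treated in the same way. It gives no logarithm, because $u_e=0$ at $\chi=0$, so $\Psi$ vanishes for small $\chi$. Since $\mu=\sin\vartheta$, Equation (13) follows.

At $\rho=0$ in box I, the ray does not depend on $\chi$, and $\zeta=\chi\zeta_1+\zeta_2$. The Wronskian of Equation (8) equals one, so $\zeta_2'=B/\zeta_1$ at $\tau_*$. Therefore $\partial_\chi\tau_e=-\zeta_1^2/B$ at $\chi=0$, which gives Equation (14).

For large $|\alpha|$ we expand Equations (6) in $E=\cos\xi$. The null condition gives $P^2=1-w^2+O(E)$, and so

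$$
w''+w=3Ew^2+O(E^2),\qquad w=\sin\tau+E(1-\cos\tau)^2+O(E^2).
$$

Up to $O(E^2)$, the angular motion is along a great circle at unit speed. To this accuracy $\tau_*=\pi$, $\zeta_1^2/B=1$, and $w(\tau_*)=4E$. Thus the conjugate point has

$$
r_*=\tfrac14\alpha^2\,[1+O(E)],\qquad dr/d\tau=Er_*^2\,[1+O(E)].
$$

These expansions are analytic in $E$ and may be differentiated.

On the support of $\varepsilon$ we have $E=O(L^{-1/2})$, $g=1+O(L^{-1})$, and $\partial_rg=O(L^{-2})$. The two signs of $\alpha$ together contribute $-2\int r^{3/2}\varepsilon'\,dr+O(L)$ to Equation (14). Any bounded range of $\alpha$ contributes $O(L)$, since there $|dr/d\tau|\le CL^2$ and $|\partial_r(g^k\varepsilon)|\le C/L$. Integration by parts gives Equation (15), whose main term is of order $L^{3/2}$. ∎

To apply this to a table of Cunningham's function $f$, take $k=1$. This is the flux at a fixed frequency for a rest-frame spectrum proportional to $\nu^2$. With $g^*$ the usual relative redshift,

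$$
\Phi=\sum_{\rm branches}\iint\frac{\pi r\,\varepsilon(r)\,f}{\sqrt{g^*(1-g^*)}}\,dg^*\,dr .
$$

This expression is linear in $f$ and does not involve the extreme redshifts. Interpolating $f$ linearly in $\mu$ therefore interpolates $\Phi$ linearly.

Let the grid spacing be $\Delta\mu$, with the lowest node at most $\Delta\mu$ from zero. On the first interval the second derivative of $\mu\log\mu$ is at least $1/(2\Delta\mu)$. By Equation (13), the error at the midpoint is then at least

$$
\left(\frac{|\Lambda|}{16}-o(1)\right)\Delta\mu ,\tag{16}
$$

even if $f$ is exact at the nodes. Whenever $\Lambda\neq0$, an accuracy $\epsilon$ thus requires at least of order $1/\epsilon$ inclinations. Theorem 1 reaches the same accuracy for the same flux with $O(\log^3(1/\epsilon))$ rays in total.

Raising the degree in $\mu$ does not restore exponential convergence. Suppose that polynomials of degree $N$ approximated $\Phi$ on $[0,1]$ with error $O(N^{-s})$ for some $s>2$. Markov's inequality, applied to the differences of the approximants of degrees $2^j$, would make $\Phi$ Lipschitz. This contradicts Equation (13) when $\Lambda\ne0$.

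We do not claim that this term accounts for the particular errors reported at $\iota\gtrsim75^\circ$. It is an obstruction that remains after all errors of ray tracing and radial integration have been removed.

## 5. Reflection Models in the Johannsen Spacetime

The metric of Johannsen (2013) is specified by

$$
\tilde\Sigma\,g^{ab}p_ap_b=-\frac{\Pi^2}{\Delta}+\Delta A_5p_r^2+\mathcal C,
$$

$$
\Pi=EW-ap_\phi A_2,\qquad
\mathcal C=p_\theta^2+\left(\frac{p_\phi}{\sin\theta}-aE\sin\theta\right)^2 .
$$

Here $\Delta=r^2-2r+a^2$, $W=(r^2+a^2)A_1$, and

$$
\begin{aligned}
\tilde\Sigma&=r^2+a^2\cos^2\theta+\epsilon_3u+\dots,& A_1&=1+\alpha_{13}u^3+\dots,\\
A_2&=1+\alpha_{22}u^2+\dots,& A_5&=1+\alpha_{52}u^2+\dots .
\end{aligned}
$$

We keep any finite number of terms. The horizon is at $r_+=1+\sqrt{1-a^2}$.

**Proposition 2.** *Let $|a|<1$, and suppose that for all $r\ge r_+$*

$$
\tilde\Sigma>0,\qquad A_5>0,\qquad W>a^2A_2,\qquad W+a^2A_2>2|a|\sqrt\Delta .\tag{17}
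$$

*Then (A1)–(A3) hold, locally uniformly in the parameters. Conditions (17) are met on both one-parameter ranges used by Abdikamalov et al. (2019):*

$$
\alpha_{13}>-\tfrac12r_+^4,\qquad\text{or}\qquad-r_+^2<\alpha_{22}<r_+^4/a^2 .
$$

*Proof.* Adding the last two conditions gives $W>0$. Hence $W-a^2A_2\sin^2\theta>0$, and the metric is Lorentzian. Expansion in $u$ gives (A1).

The quantity $\mathcal C$ is conserved along null geodesics. In Mino time $\tau_M$,

$$
(dr/d\tau_M)^2=A_5R,\qquad R=\Pi^2-\Delta\,\mathcal C .
$$

The ratio $d\tau/d\tau_M=u^2\tilde\Sigma$ is bounded above and below. Conservation of $\mathcal C$ and $p_\phi$ keeps the momenta bounded for $0\le u\le u_c$.

For (A2), we write

$$
\Pi=E\,(W-a^2A_2\sin^2\theta)-aA_2\,(p_\phi-aE\sin^2\theta).
$$

If $\mathcal C=0$, the second term vanishes, so $R>0$ and there is no turning point. Otherwise scale the momentum so that $\mathcal C=1$. At a turning point $|\Pi|=\sqrt\Delta$ and $|p_\phi-aE\sin^2\theta|\le1$. Near the horizon these relations bound $E$ and $p_\phi$, and so

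$$
\partial_rR\le C\sqrt\Delta-\partial_r\Delta<0
$$

for $r$ close enough to $r_+$. Every turning point there is thus a maximum of $r$. This proves (A2), with $u_c$ locally uniform in the parameters.

For (A3), rays with $E=0$ have $w=\sin\tau$, which becomes negative. For the others, scale to $E=1$ and put $\mathcal C=\mathcal Q+(b-a)^2$ and $Z=\cos\theta$. Then

$$
(dZ/d\tau_M)^2=\mathcal Q\,(1-Z^2)-(b^2-a^2)Z^2-a^2Z^4 .
$$

There are three cases.

- If $\mathcal Q>0$, then $Z$ oscillates through zero with a finite period.
- If $\mathcal Q\le0$ and $|b|>|a|$, the equation forces $\mathcal Q=0$ and $Z\equiv0$. Then $d^2\zeta/d\tau_M^2=-(b^2-a^2)\zeta$, so $\zeta$ oscillates.
- If $\mathcal Q\le0$ and $|b|\le|a|$, then $R\ge(W-abA_2)^2-\Delta(b-a)^2$. The function $W-abA_2-\sqrt\Delta\,|b-a|$ is affine in $b$ on this range, and by (17) it is positive at both ends. Hence $R>0$ for all $r\ge r_+$, and the ray reaches $u>u_c$ in finite time.

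In each case one of the alternatives in (A3) occurs.

It remains to check the two ranges, for which we use $r_+^2+a^2=2r_+$. If only $\alpha_{13}$ is nonzero, then $(r^2+a^2)/r^3\le2/r_+^2$ gives

$$
W-\Delta=2r+\alpha_{13}\frac{r^2+a^2}{r^3}>2r_+-r_+^2=a^2 .
$$

Thus $W>\Delta+a^2\ge\max(a^2,2|a|\sqrt\Delta)$, which implies (17).

If only $\alpha_{22}$ is nonzero, its lower bound gives $A_2>0$. Its upper bound gives $W-a^2A_2=r^2-a^2\alpha_{22}/r^2>0$. Finally, $W=r^2+a^2>2|a|\sqrt\Delta$, because $\Delta<r^2$. ∎

Theorem 1 therefore applies to both Johannsen models, for any disk satisfying Section 3.2. A table of $O(n^5)$ rays covers spin, one deformation parameter, and all inclinations on any compact set of such parameters. Since (A3) is open, the theorem also applies to small non-separable or non-circular analytic deformations that obey (A1) and (A2).

## 6. Conclusion

We have shown that the map from the screen to the disk becomes analytic on a compact set once the screen is compactified and the edge-on rays are resolved by the coordinates (7). Tabulating this map gives binned reflection spectra with exponentially small error, uniformly in inclination, bin width, and outer radius. This answers, at the level of proven convergence, both accuracy problems left by Abdikamalov et al. (2019). We have also identified a logarithmic term in the edge-on flux that prevents linear or polynomial interpolation in $\cos\iota$ from reaching such a rate.

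The results have limits. The constants in Equation (10) depend on the spacetime and have not been evaluated, so the value of $n$ needed for a given instrument must be found by implementation. Proposition 1 is a complexity bound and has not been optimized for spectral fitting. We treat the direct image of a thin disk, and the lamppost result assumes illumination without folds. Metrics that trap light away from the equatorial plane may violate (A3). Natural next steps are disks of finite thickness, higher-order images, and returning radiation.
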